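# A short proof that network design for bottleneck routing games is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fotakis, Kaporis, Lianeas and Spirakis proved that the best subnetwork of a non-atomic bottleneck routing game with linear latencies is NP-hard to approximate within $O(n^{0.121-\varepsilon})$. We give a short proof of this theorem, which also raises the exponent to $\log_4(3/2)=0.2924\ldots$. The network is the four-vertex Braess graph nested in itself, with the NP-hard instance confined to the middle edges. The only hardness result used is the NP-completeness of the directed two disjoint paths problem.

## 1. Introduction

### The problem

A *network* is a directed graph $G$ on $n$ vertices with a source $s$, a sink $t$, and a latency function $c_e(x)=x/\kappa_e$, $\kappa_e>0$, on each edge $e$. These are exactly the strictly increasing linear latencies. A *subnetwork* is obtained by deleting edges. All paths are directed and simple.

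A *flow* $f$ assigns nonnegative weights to the $s$–$t$ paths. Its *value* $|f|$ is the total weight, and $f_e$ is the weight of the paths through $e$. The cost of a path is the largest latency $c_e(f_e)$ on it. The cost of $f$ is the largest cost of a path of positive weight, that is,
$$\operatorname{cost}(f)=\max_e f_e/\kappa_e .$$

Fix a traffic rate $r>0$. A flow of value $r$ is a *Nash flow* if every path of positive weight has minimum cost among all $s$–$t$ paths. Let $B(G)$ be the largest cost of a Nash flow, and let $B^*(G)$ be the smallest cost of any flow of value $r$. Both are $\infty$ if there is no $s$–$t$ path. The *price of anarchy* is $B(G)/B^*(G)$.

Deleting edges can decrease $B$; this is Braess's paradox. The *best subnetwork problem* asks for a subnetwork $H$ of $G$ minimizing $B(H)$. The network $G$ is *paradox-ridden* if $B(H)=B^*(G)$ for some subnetwork $H$. It is *paradox-free* if $B(H)\ge B(G)$ for every subnetwork $H$.

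### Previous work

Roughgarden [5] introduced network design for selfish routing with additive path costs, and related it to the disjoint paths problem. For bottleneck costs, Fotakis, Kaporis, Lianeas and Spirakis [4] proved that recognizing paradox-ridden networks is NP-hard. Their main theorem (Theorem 2 in the arXiv version) states that the best subnetwork is NP-hard to approximate within $O(n^{0.121-\varepsilon})$ for every $\varepsilon>0$. I know of no stronger bound and no other proof.

### The result

**Theorem.** *Let $\theta=\log_4(3/2)=0.2924\ldots$ and fix $\varepsilon>0$. The following hold even when every $\kappa_e$ is an integer between $1$ and $n$.*

*(a) It is NP-hard to find a subnetwork $H$ with $B(H)\le n^{\theta-\varepsilon}\min_{H'}B(H')$.*

*(b) It is NP-hard to distinguish paradox-ridden networks from paradox-free networks, even among networks whose price of anarchy exceeds $n^{\theta-\varepsilon}$.*

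Since $\theta>0.121$, this contains both hardness theorems of [4]. We reduce from the following problem.

**Two disjoint paths** (Fortune, Hopcroft and Wyllie [3]). *Given a digraph $D$ and four distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether $D$ has an $s_1$–$t_1$ path and an $s_2$–$t_2$ path that are vertex-disjoint.*

### What is new

The proof in [4] nests a gadget with eight recursive blocks, four of which are attached to the four terminals of $D$. To handle an arbitrary subnetwork, it distinguishes which terminals remain connected and which block saturates first. It must then repair routes that are not simple. It also needs a promise that $D$ contains edge-disjoint $s_1$–$t_2$ and $s_2$–$t_1$ paths.

We instead turn $D$ into a gadget with *two* terminals, which acts as one edge of large capacity. The designer can always keep or delete this edge, but can *lower its capacity* only by finding the two disjoint paths. The structure of $D$ plays no further role. What remains is an induction on the acyclic four-vertex Braess graph, with two cases: the middle edge is kept, or it is deleted.

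From [4] we retain the cut description of Nash flows, amplification by recursion, and the idea of reading a certificate off the returned subnetwork. Joining $t_1$ to $s_2$ is the standard way to show that it is NP-hard to decide whether an edge lies on a simple path between two given vertices; see [1] for this hardness in the context of Braess's paradox. Blocking flows go back to Dinitz [2].

## 2. Nash flows are scaled blocking flows

Regard $\kappa_e$ as a *capacity*. A flow is *feasible* if $f_e\le\kappa_e$ for all $e$, and it *saturates* $e$ if $f_e=\kappa_e$. A feasible flow is *blocking* if every $s$–$t$ path contains a saturated edge.

Let $\mu(H)$ be the maximum value of a feasible flow in $H$, and let $\beta(H)$ be the minimum value of a blocking flow. The minimum exists because maximum flows are blocking and the blocking flows form a compact set. If $H$ has no $s$–$t$ path, then $\beta(H)=\mu(H)=0$.

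**Lemma 1.** *For every network $H$, we have $B(H)=r/\beta(H)$ and $B^*(H)=r/\mu(H)$.*

*Proof.* We may assume that $H$ has an $s$–$t$ path. The map $f\mapsto g=f/\operatorname{cost}(f)$ is a bijection from the flows of value $r$ to the feasible flows that saturate some edge, and $\operatorname{cost}(f)=r/|g|$. Its range includes all blocking flows, and hence all maximum flows. Finally, $f$ is a Nash flow exactly when every $s$–$t$ path has an edge of latency $\operatorname{cost}(f)$, that is, exactly when $g$ is blocking. ∎

The designer's task is therefore to maximize $\beta(H)$.

## 3. The construction

Fix an instance $(D,s_1,t_1,s_2,t_2)$ with $k$ vertices. We may assume that $D$ has no edge $(t_1,s_2)$, since a solution cannot use one.

### Bridges

A *bridge* from a vertex $u$ to a vertex $v$ consists of a fresh copy of $D$ and four further edges:
$$(u,s_1),\qquad (t_1,s_2),\qquad (t_2,v),\qquad (u,v).$$
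The edge $(t_1,s_2)$ is the *valve*. All other edges of the bridge, including those of $D$, are *wide*.

A $u$–$v$ path through the valve has the form $u,P_1,P_2,v$, where $P_i$ is an $s_i$–$t_i$ path in $D$. Such a sequence is simple exactly when $P_1$ and $P_2$ are vertex-disjoint. Hence:

> $(*)$ A bridge has a $u$–$v$ path through its valve if and only if $D$ is a yes-instance.

### The networks $G_h$

The network $G_0$ is a single edge $(s,t)$ of capacity $1$. The network $G_{h+1}$ has four vertices $s,u,v,t$, joined by five internally disjoint *parts*:

- from $s$ to $u$, and from $v$ to $t$: a copy of $G_h$ with all capacities doubled;
- from $s$ to $v$, and from $u$ to $t$: a copy of $G_h$;
- from $u$ to $v$: a bridge whose valve has capacity $3^h$ and whose wide edges have capacity $3^{h+1}$.

```
                 u
     2·G_h    ↗  │  ↘    G_h
           s   bridge   t
       G_h    ↘  ↓  ↗    2·G_h
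                 v
```

We call the four copies of $G_h$ the *blocks* $su$, $vt$, $sv$ and $ut$.

Within a part, no edge enters its first terminal or leaves its last. So every $s$–$t$ path follows one of the three *routes* $sut$, $svt$, $suvt$. Conversely, any paths through the successive parts of a route concatenate to a simple $s$–$t$ path. A flow thus induces a flow in each part, and flows in the parts whose values balance at $u$ and $v$ combine into an $s$–$t$ flow. A block is *blocked* if the flow induced in it is blocking there.

### Throttled bridges

Let $H$ be a subnetwork of $G_h$. A bridge, at any depth of the recursion, is *throttled in $H$* if $H$ contains a path across that bridge and every such path uses the valve. Two reachability tests decide whether a bridge is throttled. By $(*)$, a throttled bridge certifies that $D$ is a yes-instance.

## 4. Analysis

**Lemma 2.** *If no bridge is throttled in a subnetwork $H$ of $G_h$, then $\beta(H)\le 2^h$.*

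*Proof.* This is clear for $h=0$. Let $H$ be a subnetwork of $G_{h+1}$ with no throttled bridge. By induction, what remains of the four blocks in $H$ admits blocking flows of values
$$b_{su},\,b_{vt}\le 2^{h+1},\qquad b_{sv},\,b_{ut}\le 2^h .$$
By scaling these flows, we can feasibly send any total amount in $[0,b_{xy}]$ through block $xy$. Sending exactly $b_{xy}$ blocks it, also when $b_{xy}=0$. It suffices to block one block on every route present in $H$, using total value at most $2^{h+1}$. Since the bridge from $u$ to $v$ is not throttled, there are two cases.

*Case 1: $H$ has no path across the bridge.* Send $\min(b_{su},b_{ut})$ along $sut$ and $\min(b_{sv},b_{vt})$ along $svt$. This blocks both routes, and the value is at most $b_{ut}+b_{sv}\le 2^{h+1}$.

*Case 2: $H$ has a path of wide edges across the bridge.* This path can carry $3^{h+1}\ge 2^{h+1}$ units. Suppose $b_{su}\le b_{vt}$. Send $b_{su}$ along $suvt$ using this path, and send $\min(b_{sv},\,b_{vt}-b_{su})$ along $svt$. Then $su$ is blocked, and so is $sv$ or $vt$, so all three routes are blocked. All flow passes through $vt$, so the value is at most $b_{vt}\le2^{h+1}$. If $b_{su}>b_{vt}$, argue symmetrically, sending $b_{vt}$ along $suvt$ and $\min(b_{ut},\,b_{su}-b_{vt})$ along $sut$. ∎

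**Lemma 3.** *For every $D$, we have $\mu(G_h)=3^h$. If $D$ is a yes-instance, then $G_h$ has a subnetwork $H$ with $\beta(H)=3^h$.*

*Proof.* Let $N_h$ be obtained from $G_h$ by replacing every bridge with a single edge that has the capacity of its valve. The capacities of $N_h$ themselves form an $s$–$t$ edge flow of value $3^h$. This follows by induction: in $N_{h+1}$, conservation at $u$ and at $v$ reads $2\cdot3^h=3^h+3^h$, and the total leaving $s$ is $2\cdot 3^h+3^h=3^{h+1}$.

Let $f$ be a feasible flow in $N_h$ with $|f|<3^h$. Then $\kappa-f$ is a nonnegative edge flow of positive value, so it is positive along some $s$–$t$ path. Thus $f$ is not blocking, and $\beta(N_h)=\mu(N_h)=3^h$.

Every feasible flow of $N_h$ can be routed in $G_h$ using the direct edge $(u,v)$ of each bridge. The edges leaving $s$ in $G_h$ have total capacity $3^h$. Hence $\mu(G_h)=3^h$.

If $D$ is a yes-instance, form $H$ by reducing every bridge to a single path through its valve, which exists by $(*)$. The valve has the smallest capacity on this path. So $H$ is $N_h$ with some edges subdivided into paths of the same minimum capacity, and $\beta(H)=\beta(N_h)=3^h$. ∎

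The last lemma is needed only for part (b) of the theorem.

**Lemma 4.** *For every $D$, we have $\beta(G_h)=2^h$.*

*Proof.* No bridge is throttled in $G_h$ itself, because of the direct edges. So Lemma 2 gives the upper bound.

The lower bound is clear for $h=0$. Let $f$ be a blocking flow in $G_{h+1}$. If $su$ or $vt$ is blocked, then $|f|\ge 2\cdot2^h$ by induction. Otherwise the routes $sut$ and $svt$ force both $ut$ and $sv$ to be blocked. No route uses both of these blocks, so $|f|\ge2^h+2^h$. ∎

## 5. Proof of the theorem

**Size.** Fix an integer $q\ge1/\varepsilon$, and let $h$ be least with $4^h\ge k^q$. The number $w_h$ of vertices of $G_h$ other than $s,t$ satisfies $w_0=0$ and $w_{h+1}=4w_h+k+2$. So $G_h$ has
$$n=2+(k+2)\frac{4^h-1}{3}$$
vertices, and $4^h\le n\le k\,4^h\le 4^{(1+\varepsilon)h}$. Since $4^h<4k^q$, the network can be built in polynomial time. Its capacities are positive integers at most $3^h\le n$. Moreover,
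$$(3/2)^h=4^{\theta h}\ \ge\ n^{\theta/(1+\varepsilon)}\ >\ n^{\theta-\varepsilon}.$$

**(a)** Let $H$ be an $n^{\theta-\varepsilon}$-approximate best subnetwork of $G_h$. If $D$ is a yes-instance, Lemmas 1 and 3 give
$$B(H)<(3/2)^h\cdot r/3^h=r/2^h .$$
Thus $\beta(H)>2^h$, and by Lemma 2 some bridge is throttled in $H$. If $D$ is a no-instance, no bridge is throttled, by $(*)$. Testing $H$ for a throttled bridge therefore decides the two disjoint paths instance in polynomial time. We never need to compute $B(H)$.

**(b)** By Lemmas 1, 3 and 4, we have $B(G_h)=r/2^h$ and $B^*(G_h)=r/3^h$. So the price of anarchy is $(3/2)^h>n^{\theta-\varepsilon}$.

If $D$ is a yes-instance, Lemma 3 gives a subnetwork $H$ with $B(H)=r/3^h=B^*(G_h)$, so $G_h$ is paradox-ridden. If $D$ is a no-instance, $(*)$ and Lemma 2 give $B(H)\ge r/2^h=B(G_h)$ for every subnetwork $H$, so $G_h$ is paradox-free. ∎
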